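\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{An Explicit Liouville Correspondence between\\ the Novikov and Degasperis--Procesi Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Novikov and Degasperis--Procesi hierarchies are a single hierarchy written in two systems of coordinates. The explicit transformation $X=x+\log(u-u_x)$, $n=(u-u_x)^3/m$ identifies their isospectral problems, both Hamiltonian operators, all positive and negative flows, and the conservation laws. It extends to a bicontinuous bijection of the set of all nonnegative translation-bounded momenta, under which weak solutions of the two equations correspond exactly. This replaces the implicit relationship of Kang, Liu, Olver and Qu by an equivalence, and extends the correspondence found by Chang for finitely many peakons to the partial differential equations themselves. We also show that the transformation links the Liouville correspondences with the Sawada--Kotera and Kaup--Kupershmidt hierarchies, and we determine the ranges of these on periodic data.
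\end{abstract}

\section{Introduction}

The subject of this paper is the relationship between the Novikov equation \cite{HW,Nov}
\begin{gather}\label{nov}
m_t=u^2m_x+3uu_xm,\qquad m=u-u_{xx},
\end{gather}
and the Degasperis--Procesi (DP) equation \cite{DHH,DP}
\begin{gather}\label{dp}
n_t=vn_X+3v_Xn,\qquad n=v-v_{XX}.
\end{gather}
One is cubic and the other quadratic, and they have been treated as different integrable systems. We prove that the change of variables
\begin{gather}\label{main}
X=x+\log(u-u_x),\qquad n=\frac{(u-u_x)^3}{m},\qquad v+v_X=u(u-u_x)
\end{gather}
carries \eqref{nov} into \eqref{dp}, and that it does the same for every member of the two hierarchies.

The Lax pair and bi-Hamiltonian structure of the DP equation are due to Degasperis, Holm and Hone \cite{DHH}, who also related it to a negative flow of the Kaup--Kupershmidt (KK) hierarchy. Hone and Wang \cite{HW} found the corresponding structures for the Novikov equation, with the Sawada--Kotera (SK) hierarchy in place of KK. Both equations have explicit multipeakon solutions \cite{HLS,LS}, and global weak solutions when the momentum is a finite nonnegative measure \cite{ELY,WY}.

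Liouville correspondences between whole hierarchies go back to McKean \cite{McK} and Lenells \cite{Len}, who treated the Camassa--Holm (CH) and KdV hierarchies. Kang, Liu, Olver and Qu established them for the modified CH and modified KdV hierarchies \cite{K16}, for the pairs Novikov--SK and DP--KK \cite{K17}, and later for several multicomponent systems \cite{K20}. In \cite{K16} they also mapped the modified CH equation to the CH equation. For \eqref{nov} and \eqref{dp} they obtained an implicit link \cite[Proposition~4.2]{K17}, based on the Miura transformations of Fordy and Gibbons \cite{FG}, in which both equations are recovered from an auxiliary nonlocal equation. That link does not give a formula from one solution to the other, and does not address the higher flows or nonsmooth solutions.

A second line of work concerns peakons. Hone, Lundmark and Szmigielski \cite[Remark~5.2]{HLS} observed that the spectral problems of \eqref{dp} and \eqref{nov} reduce to a cubic string and its dual, in which length and mass are interchanged as in Krein's theory of strings. Chang \cite{Cha} recently found a bijection between the pure $N$-peakon trajectories of the two equations. These are the closest results that we know. The duality of \cite{HLS} is the idea behind \eqref{main}, since $e^X$ is a mass coordinate for the dual string. What has to be shown is that the duality respects the dynamics and the Hamiltonian structures for general momenta.

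Our results are the following.
\begin{itemize}
\item Near points where $m(u-u_x)\ne0$ and $n\neq0$, smooth solutions of the two equations correspond by a differential substitution. No boundary or sign conditions are needed (Theorem~\ref{tloc}).
\item On smooth positive periodic momenta, \eqref{main} is an isomorphism of bi-Hamiltonian structures. It matches the $k$-th flows and the $k$-th Hamiltonians for every integer $k$ (Theorems~\ref{tflow} and~\ref{tcl}).
\item On all nonnegative translation-bounded measures, it conjugates the flows of weak solutions (Theorems~\ref{tweak} and~\ref{tglob}). This class contains finite and infinite peakon trains, singular continuous momenta, periodic waves and nonzero backgrounds.
\end{itemize}
The global statements require a momentum of one sign. Otherwise $X$ need not be monotone, and only the local statement is claimed.

The transformations of \cite{K17} pass through the variable $y=\int m^{2/3}\dd x$, which degenerates on peakons, and through potentials that contain two derivatives of the momentum. We avoid both. In the smooth case three first-order operator identities suffice. In the nonsmooth case we encode the two momenta by a single monotone region of the $(x,X)$-plane, and show that each equation expresses the same law of motion for this region.

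The paper is arranged as follows. Section~\ref{s2} treats the isospectral problems, the flows and the conservation laws, in this order. Section~\ref{s3} extends the correspondence to weak solutions. Section~\ref{s4} relates it to the SK and KK hierarchies.

\section{The correspondence between the Novikov and DP hierarchies}\label{s2}

\subsection{A Liouville transformation between the isospectral problems}

Let $p$ and $m=p+p_x$ be smooth functions without zeros on an interval. In applications $p=u-u_x$. Put
\begin{gather}\label{tr}
X=x+\log|p|,\qquad n=p^3/m .
\end{gather}
Then $X_x=m/p$, so that
\begin{gather}\label{forms}
\partial_x=\frac mp\,\partial_X,\qquad n\dd X=p^2\dd x,\qquad n^{1/3}\dd X=m^{2/3}\dd x .
\end{gather}
Functions of $x$ and functions of $X$ are identified by means of \eqref{tr}.

\begin{Lemma}\label{lop}
The following operator identities hold:
\begin{gather}
(1+\partial_x)\,p=m\,(1+\partial_X),\label{i1}\\
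(1-\partial_x)\,p^{-1}=mp^{-2}(1-\partial_X),\label{i2}\\
(2-\partial_X)\,p^2=n\,(2-\partial_x).\label{i3}
\end{gather}
If $p$ depends on a parameter $s$, the derivative of $n$ at fixed $X$ and that of $p$ at fixed $x$ are related by
\begin{gather}\label{var}
n_s=(2-\partial_X)(np_s/p).
\end{gather}
\end{Lemma}

\begin{proof}
For any function $f$, we have by \eqref{forms}
\begin{gather*}
(1+\partial_x)(pf)=mf+pf_x=m(f+f_X),\qquad
(1-\partial_x)\frac fp=\frac{m}{p^2}f-\frac{f_x}{p}=\frac m{p^2}(f-f_X),\\
(2-\partial_X)(p^2f)=\frac{2p^2}{m}(m-p_x)f-\frac{p^3}{m}f_x=n(2f-f_x).
\end{gather*}
Next, set $\xi=X_s=p_s/p$. Differentiating $nX_x=p^2$ at fixed $x$ gives $\big(n_s+(n\xi)_X\big)X_x=2\xi nX_x$, which is \eqref{var}.
\end{proof}

In scalar form, the isospectral problems of \eqref{nov} and \eqref{dp} are \cite{DHH,HW}
\begin{gather}\label{iso}
m^{-1}\big(1-\partial_x^2\big)m^{-1}\psi_x=z\psi,\qquad \varphi_X-\varphi_{XXX}=zn\varphi ,
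\end{gather}
where $z=-\lambda^2$ in the notation of \cite[equation~(2.3)]{K17}. From \eqref{i1} and \eqref{i2},
\begin{gather*}
m^{-1}\big(1-\partial_x^2\big)m^{-1}\partial_x=(1+\partial_X)\,n^{-1}(1-\partial_X)\partial_X .
\end{gather*}
Hence for $z\neq0$ the two problems \eqref{iso} are equivalent under $\psi=\varphi+\varphi_X$, whose inverse is $\varphi=(zn)^{-1}(\psi_X-\psi_{XX})$. The time evolutions correspond as well.

\begin{Theorem}\label{tloc}
Let $u$ be a smooth solution of \eqref{nov} near a point at which $m\ne0$ and $p=u-u_x\neq0$. Then
\begin{gather}\label{subst}
X=x+\log|u-u_x|,\qquad v=\frac{u^2m-u_t+u_{xt}}{u-u_x}
\end{gather}
defines locally a solution $v(t,X)$ of \eqref{dp}, with $v+v_X=up$ and $v-v_{XX}=p^3/m$. Every smooth solution of \eqref{dp} arises in this way near each point at which $n\ne0$.
\end{Theorem}

\begin{proof}
The definition of $v$ says that $p_t=u^2m-pv$. Applying $1+\partial_x$ and using \eqref{i1}, we obtain
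\begin{gather}\label{key}
m_t-u^2m_x-3uu_xm=m\,(up-v-v_X).
\end{gather}
Thus \eqref{nov} is equivalent to $v+v_X=up$. Identity \eqref{i2}, applied to $up$, gives
\begin{gather}\label{up}
(1-\partial_X)(up)=p^3/m=n,
\end{gather}
and so $v-v_{XX}=n$. Finally, by \eqref{var} and \eqref{i3},
\begin{gather*}
n_t=(2-\partial_X)\big(p^2u^2-nv\big)=2nup-2nv+(nv)_X=vn_X+3v_Xn .
\end{gather*}

Conversely, let $v$ solve \eqref{dp} with $n\ne0$, and consider the linear system
\begin{gather*}
r_X=2(r-n),\qquad r_t=2(v+v_X)^2-2vn .
\end{gather*}
Its compatibility condition is $n_t=2v_Xn+(vn)_X$, which is \eqref{dp}. Choose a local solution $r>0$ and set
\begin{gather*}
p=\sqrt r,\qquad x=X-\log p,\qquad m=p^3/n,\qquad u=(v+v_X)/p .
\end{gather*}
Then $x_X=n/r=p/m\ne0$, so $x$ is a coordinate and $p+p_x=pX_x=m$. By \eqref{i2}, $u-u_x=mp^{-2}n=p$. At fixed $X$ we have $x_t=-r_t/(2r)=-u^2+vp/m$. At fixed $x$ this gives $p_t/p=X_t=u^2m/p-v$. Hence \eqref{subst} and \eqref{key} hold, and $u$ solves \eqref{nov}.
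\end{proof}

\subsection{The correspondence between the flows}

Fix $L>0$ and let $\PP$ be the set of smooth positive $L$-periodic functions. In the rest of this section all operators act on smooth $L$-periodic functions, and integrals are taken over one period.

For $m\in\PP$ the function $p=(1+\partial_x)^{-1}m$ is positive, because this operator has a positive kernel. Therefore $x\mapsto X$ is a diffeomorphism of $\R$ that commutes with the shift by $L$, and \eqref{tr} defines a map
\begin{gather*}
\T\colon\PP\to\PP,\qquad \T(m)=n .
\end{gather*}
It commutes with translations. By \eqref{i3}, $(2-\partial_X)p^2=2n$. Together with the last part of the preceding proof, this shows that $\T$ is a bijection, with inverse
\begin{gather}\label{inv}
r=2(2-\partial_X)^{-1}n,\qquad x=X-\tfrac12\log r,\qquad m=r^{3/2}/n .
\end{gather}

We use the Hamiltonian operators of \cite{DHH,HW} in the normalization of \cite{K17}. With $A=m^{1/3}\partial_xm^{2/3}$ and $B=n^{2/3}\partial_Xn^{1/3}$, they are
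\begin{align*}
\mathcal K&=-\tfrac12A\big(4\partial_x-\partial_x^3\big)^{-1}A^*,&
\mathcal J&=\big(1-\partial_x^2\big)m^{-1}\partial_xm^{-1}\big(1-\partial_x^2\big),\\
\mathcal L&=-B\big(\partial_X-\partial_X^3\big)^{-1}B^*,&
\mathcal D&=\partial_X\big(1-\partial_X^2\big)\big(4-\partial_X^2\big).
\end{align*}
The inverses involve a constant of integration, which we keep. Thus $\mathcal K\gamma$ denotes the set of all $\frac12Af$ with $f$ periodic and $(4\partial_x-\partial_x^3)f=-A^*\gamma$. Likewise $\mathcal L\eta$ is the set of all $Bg$ with $g$ periodic and $(\partial_X-\partial_X^3)g=-B^*\eta$.

\begin{Definition}
A \emph{Novikov chain} is a sequence of functionals $\mathcal H_k$, $k\in\mathbb Z$, on $\PP$, having smooth variational derivatives, such that
\begin{gather*}
\mathcal J\frac{\delta\mathcal H_k}{\delta m}\in\mathcal K\frac{\delta\mathcal H_{k-1}}{\delta m},\qquad
\mathcal H_0=9\int\big(u^2+u_x^2\big)\dd x,\qquad \mathcal H_{-1}=\frac92\int m^{2/3}\dd x .
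\end{gather*}
A \emph{DP chain} is a sequence $\mathcal E_k$ such that
\begin{gather*}
\mathcal D\frac{\delta\mathcal E_k}{\delta n}\in\mathcal L\frac{\delta\mathcal E_{k-1}}{\delta n},\qquad
\mathcal E_0=\frac92\int n\dd X,\qquad \mathcal E_{-1}=18\int n^{1/3}\dd X .
\end{gather*}
The equations (Novikov)$_k$ and (DP)$_k$ are $m_t=\mathcal J\,\delta\mathcal H_k/\delta m$ and $n_t=\mathcal D\,\delta\mathcal E_k/\delta n$.
\end{Definition}

These are the hierarchies of \cite{K17}, with arbitrary choices of the constants of integration. Put
\begin{gather*}
c_k=2^{1-k}\quad(k\ge0),\qquad c_k=2^{-k-3}\quad(k\le-1).
\end{gather*}

\begin{Theorem}\label{tflow}
The formula $\mathcal H_k=c_k\,\mathcal E_k\circ\T$ is a bijection between DP chains and Novikov chains. For corresponding chains and every $k\in\mathbb Z$, a curve $m(t)$ in $\PP$ solves {\rm(Novikov)}$_k$ if and only if $\T(m(t/c_k))$ solves {\rm(DP)}$_k$.
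\end{Theorem}

The proof rests on the following transformation rule. We write $\T'$ for the Fr\'echet derivative of $\T$. Adjoints are taken with respect to $\mathrm dx$ on the Novikov side and $\mathrm dX$ on the DP side.

\begin{Lemma}\label{lham}
The operator $\T'$ is invertible, and
\begin{gather}\label{ham}
\T'\mathcal J\,\T'^*=\mathcal D,\qquad \T'\mathcal K\,\T'^*=\tfrac12\mathcal L .
\end{gather}
The second identity is an equality of sets for each argument.
\end{Lemma}

\begin{proof}
\textbf{(i)}. By \eqref{var} and \eqref{forms},
\begin{gather*}
\T'=(2-\partial_X)\,np^{-1}(1+\partial_x)^{-1},\qquad \T'^*=(1-\partial_x)^{-1}p\,(2+\partial_X),
\end{gather*}
and every factor is invertible. Using \eqref{i1}, then $m^{-1}\partial_x=p^{-1}\partial_X$, and then \eqref{i2}, we find
\begin{align*}
\T'\mathcal J\T'^*&=(2-\partial_X)\,np^{-1}(1-\partial_x)\,m^{-1}\partial_x\,m^{-1}(1+\partial_x)\,p\,(2+\partial_X)\\
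&=(2-\partial_X)(1-\partial_X)\partial_X(1+\partial_X)(2+\partial_X)=\mathcal D .
\end{align*}

\textbf{(ii)}. Introduce the invertible operator $S=(1+\partial_X)^{-1}(2-\partial_x)$. We claim that
\begin{gather}\label{S}
\T'A=BS,\qquad S^*\big(\partial_X-\partial_X^3\big)S=4\partial_x-\partial_x^3 .
\end{gather}
Let $g=Sf$, so that $g+g_X=2f-f_x$. By \eqref{i1},
\begin{gather*}
(1+\partial_x)\big(\tfrac23mf-\tfrac13pg\big)=mf_x+\tfrac23m_xf=Af .
\end{gather*}
Consequently, by \eqref{i3},
\begin{gather*}
\T'Af=(2-\partial_X)\big(\tfrac23p^2f-\tfrac13ng\big)=\tfrac23n(g+g_X)-\tfrac23ng+\tfrac13(ng)_X=ng_X+\tfrac13n_Xg=Bg .
\end{gather*}
The second identity in \eqref{S} follows from $S^*=(2+\partial_x)mp^{-1}(1-\partial_X)^{-1}$ and $mp^{-1}\partial_X=\partial_x$.

\textbf{(iii)}. Let $\gamma=\T'^*\eta$. By \eqref{S}, $A^*\gamma=S^*B^*\eta$. Hence $f$ solves $(4\partial_x-\partial_x^3)f=-A^*\gamma$ if and only if $g=Sf$ solves $(\partial_X-\partial_X^3)g=-B^*\eta$. Since $\T'Af=Bg$, we conclude that $\T'\mathcal K\gamma=\frac12\mathcal L\eta$.
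\end{proof}

\begin{proof}[Proof of Theorem \ref{tflow}]
Let two sequences be related by $\mathcal H_k=c_k\,\mathcal E_k\circ\T$. The prescribed functionals for $k=0$ and $k=-1$ correspond, by \eqref{forms} and $\int p^2\dd x=\int(u^2+u_x^2)\dd x$. The chain rule gives $\delta\mathcal H_k/\delta m=c_k\T'^*\,\delta\mathcal E_k/\delta n$. By Lemma~\ref{lham}, the $k$-th relation for a Novikov chain is therefore equivalent to
\begin{gather*}
c_k\,\mathcal D\frac{\delta\mathcal E_k}{\delta n}\in\frac{c_{k-1}}2\,\mathcal L\frac{\delta\mathcal E_{k-1}}{\delta n}.
\end{gather*}
For $k\ne0$ we have $c_k=c_{k-1}/2$, so this is the $k$-th relation for a DP chain. For $k=0$ both relations hold, because $\mathcal D1=0$ and $B^*n^{-2/3}=0$. Finally,
\begin{gather*}
\T'\mathcal J\frac{\delta\mathcal H_k}{\delta m}=c_k\,\mathcal D\frac{\delta\mathcal E_k}{\delta n},
\end{gather*}
which is the assertion about the flows.
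\end{proof}

The argument treats one relation at a time, so it applies equally to finite and one-sided chains.

\subsection{The correspondence between the conservation laws}

Note that $u^2m_x+3uu_xm=\frac32Au^2$, and that $Su^2=2v$ by \eqref{up}. Thus \eqref{S} gives
\begin{gather*}
\T'\big(u^2m_x+3uu_xm\big)=3Bv=vn_X+3v_Xn .
\end{gather*}
Combining this with Lemma~\ref{lham} and Theorem~\ref{tflow}, we have proved the following.

\begin{Theorem}\label{tcl}
A functional $\mathcal E$ on $\PP$ is conserved by \eqref{dp} if and only if $\mathcal E\circ\T$ is conserved by \eqref{nov}. This correspondence carries the Poisson brackets of $\mathcal D$ and $\frac12\mathcal L$ into those of $\mathcal J$ and $\mathcal K$. The Hamiltonians of the two hierarchies satisfy $\mathcal H_k(m)=c_k\,\mathcal E_k(n)$ for all $k\in\mathbb Z$.
\end{Theorem}

For instance, $\mathcal E_1=\frac16\int v^3\dd X$ generates \eqref{dp} through $\mathcal D$. The same integral therefore generates \eqref{nov} through $\mathcal J$. Moreover, the variable $n$ puts $\mathcal J$ into constant-coefficient form.

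As a second example, take the quadratic conservation law $\int n(4-\partial_X^2)^{-1}v\dd X$ of the DP equation. By partial fractions, \eqref{up} and \eqref{inv}, it equals
\begin{gather*}
\frac13\int\Big(u^2p^2-\frac{p^4}4\Big)\dd X=\frac13\int\Big(up^3-\frac{p^4}4\Big)\dd x=\frac14\int\Big(u^4+2u^2u_x^2-\frac13u_x^4\Big)\dd x .
\end{gather*}
This is the familiar quartic conservation law of the Novikov equation.

\section{The correspondence between the weak solutions}\label{s3}

\subsection{The Liouville transformation for measures}

Let $\M$ be the set of nonnegative Radon measures $\mu$ on $\R$ with
\begin{gather*}
\|\mu\|=\sup_x\mu([x,x+1])<\infty .
\end{gather*}
\emph{Convergence in $\M$} means vague convergence with bounded norms. We write $a\asymp b$ if $a$ and $b$ are comparable up to absolute constants.

Put $\Gamma(x)=\frac12e^{-|x|}$. The map $m\mapsto u=\Gamma*m$ identifies $\M$ with the set of all bounded continuous functions satisfying $u-u_{xx}\ge0$. Here $|u_x|\le u$ and $\sup u\asymp\|m\|$. Convergence in $\M$ is equivalent to bounded, locally uniform convergence of $u$. The same holds for $v=\Gamma*n$.

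\begin{Definition}
A \emph{staircase} is a closed, possibly empty, set $\Omega\subset\R^2$ on which $X-x$ is bounded above, and which contains $[x,\infty)\times(-\infty,X]$ whenever it contains $(x,X)$.
\end{Definition}

A staircase has an upper boundary $\alpha\colon\R\to[-\infty,\infty)$ and a left boundary $\beta\colon\R\to(-\infty,\infty]$, defined by
\begin{gather}\label{gal}
(x,X)\in\Omega\iff X\le\alpha(x)\iff\beta(X)\le x .
\end{gather}
Both are nondecreasing, $\alpha$ is right-continuous, and $\beta$ is left-continuous. Either one determines $\Omega$. With $\chi$ the indicator function of $\Omega$, set
\begin{gather}\label{marg}
p(x)=e^{\alpha(x)-x}=\int e^{X-x}\chi\dd X,\qquad r(X)=e^{2X-2\beta(X)}=2\int e^{2X-2x}\chi\dd x .
\end{gather}
Define nonnegative measures $m=p+p_x$ and $n=r-\frac12r_X$. Equivalently,
\begin{gather}\label{mn}
e^{\alpha(x)}=\int_{(-\infty,x]}e^{\xi}\dd m(\xi),\qquad e^{-2\beta(X)}=2\int_{[X,\infty)}e^{-2\Xi}\dd n(\Xi).
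\end{gather}

\begin{Lemma}\label{lbij}
Both $\Omega\mapsto m$ and $\Omega\mapsto n$ are bijections from the set of staircases onto $\M$. The resulting bijection $\T\colon m\mapsto n$ of $\M$ extends the map of Section~\ref{s2}, commutes with translations, and satisfies $\|n\|\asymp\|m\|^2$. Both $\T$ and $\T^{-1}$ preserve convergence in $\M$. Moreover, $p=u-u_x$ almost everywhere, and $n$ is the image of the measure $p^2\dd x$ under $\alpha$.
\end{Lemma}

\begin{proof}
By \eqref{mn}, $p$ and $r$ are convolutions of $m$ and $n$ with one-sided exponentials. Hence $\sup p\asymp\|m\|$, $\sup r\asymp\|n\|$ and $p=u-u_x$. On the other hand,
\begin{gather*}
\sup p^2=\sup r=\sup_\Omega e^{2X-2x}.
\end{gather*}
So the measures of a staircase lie in $\M$. Conversely, each formula in \eqref{mn} associates exactly one staircase with any element of $\M$. Translating $m$ or $n$ translates $\Omega$ along the diagonal.

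By \eqref{gal}, the integral of $e^{-2\alpha}p^2=e^{-2x}$ over $\{x:\alpha(x)\ge X\}$ is $\frac12e^{-2\beta(X)}$. Comparison with \eqref{mn} shows that $n$ is the image of $p^2\dd x$. For $m\in\PP$ this is the relation $n\dd X=p^2\dd x$.

Let $m_j\to m$ in $\M$. By \eqref{mn}, $p_j\to p$ boundedly away from the atoms of $m$. Thus $\chi_j\to\chi$ almost everywhere, and all $\Omega_j$ lie in one half-plane $X-x\le C$. By \eqref{marg} and dominated convergence, $r_j\to r$ in $L^1_{\rm loc}$. Therefore $n_j\to n$ in $\M$. The argument for $\T^{-1}$ is the same, with $p$ and $r$ interchanged.
\end{proof}

In particular $n(\R)=\int p^2\dd x$. So $\T$ maps the set of $u\in H^1(\R)$ with $m\geq0$ onto the set of all finite nonnegative measures, and $n(\R)=\|u\|_{H^1}^2$.

For $u=\sum_{k=1}^Nm_ke^{-|x-x_k|}$ with $m_k>0$ and $x_1<\dots<x_N<x_{N+1}=\infty$, we obtain $v=\sum_{k=1}^Nn_ke^{-|X-X_k|}$, where
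\begin{gather*}
e^{X_k}=2\sum_{j\le k}m_je^{x_j},\qquad n_k=\tfrac14e^{2X_k}\big(e^{-2x_k}-e^{-2x_{k+1}}\big).
\end{gather*}
This is the sector in which a bijection of trajectories was already known \cite{Cha}.

\subsection{The correspondence between the evolutions}

The usual distributional forms of \eqref{nov} and \eqref{dp}, as in \cite{HLS} with time reversed, are
\begin{gather}
m_t=\big(4-\partial_x^2\big)\big(\tfrac13u^3\big)_x+\tfrac32\big(uu_x^2\big)_x+\tfrac12u_x^3,\label{wnov}\\
n_t=\big(4-\partial_X^2\big)\big(\tfrac12v^2\big)_X.\label{wdp}
\end{gather}
A \emph{weak solution} on an interval $I\ni0$ is a continuous path $I\to\M$ that satisfies the equation in the sense of distributions. In the proofs we may take $I$ compact. Along any continuous path, $u$ and $v$ are then bounded, continuous, and uniformly Lipschitz in space. The equations $\dot x=-u^2(t,x)$ and $\dot X=-v(t,X)$ thus have flows $\Phi_t$ and $\Psi_t$, starting from the identity, which consist of increasing bi-Lipschitz maps of $\R$.

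\begin{Theorem}\label{tweak}
Let $m(t)$ be a continuous path in $\M$, let $n(t)=\T(m(t))$, and let $\Omega(t)$ be their common staircase. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $m$ is a weak solution of the Novikov equation;
\item[\rm(b)] $n$ is a weak solution of the DP equation;
\item[\rm(c)] $\Omega(t)=(\Phi_t\times\Psi_t)\,\Omega(0)$ for all $t\in I$.
\end{itemize}
\end{Theorem}

We need three lemmas. The first replaces the relation $v+v_X=up$. Products such as $p\,v(\alpha)$ and $\sqrt r\,u(\beta)$ are understood to be zero where $p=0$ and $r=0$, respectively.

\begin{Lemma}\label{lvel}
For every staircase,
\begin{gather}\label{vel}
v+v_X=\sqrt r\,u(\beta)\quad\text{a.e.},\qquad (1+\partial_x)\big(p\,v(\alpha)\big)=u\big(p^2+\tfrac12(p^2)_x\big)\quad\text{as measures}.
\end{gather}
\end{Lemma}

\begin{proof}
Since $n$ is the image of $p^2\dd x$ and $(e^{-x}u)_x=-e^{-x}p$, we have for almost every $X$
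\begin{gather*}
v+v_X=\int_{[X,\infty)}e^{X-\Xi}\dd n(\Xi)=e^X\int_{\beta(X)}^\infty e^{-x}p\dd x=e^{X-\beta(X)}u(\beta(X)).
\end{gather*}
This is the first identity. Multiply it by $e^X$ and integrate over $X\le\alpha(x)$. By \eqref{gal},
\begin{gather*}
e^xp(x)\,v(\alpha(x))=\int_{\{\beta(X)\le x\}}e^{-\beta(X)}u(\beta(X))\,e^{2X}\dd X .
\end{gather*}
The image of $e^{2X}\dd X$ under $\beta$ gives $(-\infty,x]$ the mass $\frac12e^{2\alpha(x)}=\frac12e^{2x}p^2$. It is therefore the measure $e^{2x}\big(p^2+\frac12(p^2)_x\big)$. Hence the right-hand side is the integral over $(-\infty,x]$ of the measure $e^xu\big(p^2+\frac12(p^2)_x\big)$. Differentiation gives the second identity.
\end{proof}

\begin{Lemma}\label{ltr}
Along a continuous path in $\M$, equations \eqref{wnov} and \eqref{wdp} are equivalent, respectively, to
\begin{gather}
p_t-u^2p_x=\big(u^2-v(t,x+\log p)\big)\,p,\label{tp}\\
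r_t-vr_X=2\big(u^2(t,X-\tfrac12\log r)-v\big)\,r.\label{trr}
\end{gather}
\end{Lemma}

\begin{proof}
We use only the product rule for a Lipschitz function times a function of locally bounded variation. It gives
\begin{gather*}
u^2m=u^3+2uu_x^2-\big(u^2u_x\big)_x,\\
u\big(p^2+\tfrac12(p^2)_x\big)=\big(u-\tfrac12u_x\big)p^2+\tfrac12\big(up^2\big)_x\\
\qquad=u^3-\tfrac52u^2u_x+2uu_x^2-\tfrac12u_x^3+\tfrac12\big(u^3-2u^2u_x+uu_x^2\big)_x .
\end{gather*}
It follows that the right-hand side of \eqref{wnov} equals $(1+\partial_x)(u^2m)-u\big(p^2+\frac12(p^2)_x\big)$. By Lemma~\ref{lvel}, equation \eqref{wnov} reads
\begin{gather*}
(1+\partial_x)\big[p_t-u^2(p+p_x)+p\,v(\alpha)\big]=0 .
\end{gather*}
After integration against a test function of $t$, the bracket is a tempered distribution in $x$. Since $1+\partial_x$ is injective on such distributions, \eqref{wnov} is equivalent to \eqref{tp}.

In the same way, $n=\frac12(2-\partial_X)r$ shows that \eqref{wdp} is equivalent to $r_t=(2\partial_X+\partial_X^2)v^2$. By Lemma~\ref{lvel},
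\begin{gather*}
\big(2\partial_X+\partial_X^2\big)v^2=2(v+v_X)^2-2vn=2r\,u^2(\beta)-2vr+vr_X ,
\end{gather*}
which yields \eqref{trr}.
\end{proof}

The last lemma is the standard method of characteristics for a Lipschitz velocity; see \cite{DL}.

\begin{Lemma}\label{lchar}
Let $w(t,x)$ be bounded, continuous and uniformly Lipschitz in $x$, with flow $\Theta_t$. Let $f$ and $F$ be bounded and measurable, with $f$ continuous in $t$ with values in $L^1_{\rm loc}$. Interpret $wf_x$ as $(wf)_x-w_xf$. Then $f_t+wf_x=F$ in distributions if and only if, for every $t$ and almost every $\xi$,
\begin{gather*}
f(t,\Theta_t\xi)=f(0,\xi)+\int_0^tF(s,\Theta_s\xi)\dd s .
\end{gather*}
\end{Lemma}

\begin{proof}
The maps $\Theta_t$ are uniformly bi-Lipschitz, so they preserve null sets and $L^1_{\rm loc}$ convergence. If the equation holds, the mollifications $f^\varepsilon$ of $f$ in $x$ are Lipschitz, and $f^\varepsilon_t+wf^\varepsilon_x\to F$ in $L^1_{\rm loc}$ by the commutator lemma \cite[Lemma~II.1]{DL}. Integrate along characteristics and let $\varepsilon\to0$. Conversely, if $f(0,\cdot)$ and $F$ are smooth, the integral formula defines a locally Lipschitz solution. The general case follows by bounded almost everywhere approximation.
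\end{proof}

\begin{proof}[Proof of Theorem \ref{tweak}]
\textbf{(i)}. Assume (a), and apply Lemma~\ref{lchar} to \eqref{tp} with $w=-u^2$. For almost every $\xi$ we obtain a Lipschitz function $\tilde p(t,\xi)$ of $t$, which for each $t$ agrees almost everywhere with $p(t,\Phi_t\xi)$. By Fubini's theorem, $\tilde p$ is nonnegative and solves
\begin{gather*}
\partial_t\tilde p=\big(u^2(t,\Phi_t\xi)-v(t,\Phi_t\xi+\log\tilde p)\big)\tilde p .
\end{gather*}
Therefore $a=e^{\Phi_t\xi}\tilde p$ solves
\begin{gather*}
\dot a=-a\,v(t,\log a).
\end{gather*}
The right-hand side, extended by zero at $a=0$, is Lipschitz on $[0,\infty)$ because $v+v_X$ is bounded. The unique solution is given by $\log a(t)=\Psi_t(\log a(0))$, where $\Psi_t(-\infty)=-\infty$. Thus, for each $t$,
\begin{gather}\label{conj}
\alpha(t,\Phi_t\xi)=\Psi_t\big(\alpha(0,\xi)\big)
\end{gather}
for almost every $\xi$, and then for all $\xi$ by right-continuity. Since $\Phi_t$ and $\Psi_t$ are increasing homeomorphisms, \eqref{conj} is equivalent to (c).

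Conversely, \eqref{conj} shows that $p(t,\Phi_t\xi)$ solves the above equation for $\tilde p$. Lemmas~\ref{lchar} and~\ref{ltr} then give (a).

\textbf{(ii)}. Apply the same argument to \eqref{trr} with $w=-v$. The quantity $b=e^{-2\Psi_t\Xi}\,r(t,\Psi_t\Xi)$ now solves
\begin{gather*}
\dot b=2b\,u^2\big(t,-\tfrac12\log b\big).
\end{gather*}
The right-hand side is again Lipschitz on $[0,\infty)$, and the equation says that $-\frac12\log b$ moves with the flow $\Phi_t$, where $\Phi_t(\infty)=\infty$. Using left-continuity, we find that (b) is equivalent to $\beta(t,\Psi_t\Xi)=\Phi_t(\beta(0,\Xi))$ for all $t$ and $\Xi$. By \eqref{gal}, this is again (c).
\end{proof}

\subsection{The correspondence between the global flows}

It remains to check that weak solutions exist and are unique on the whole of $\M$. By Theorem~\ref{tweak}, only the simpler DP equation has to be considered. Since no decay is assumed, we control the solution by a spectral quantity instead of a conserved integral. Spectral control of nondecaying solutions of the CH equation appears in \cite{EK}.

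\begin{Theorem}\label{tglob}
Each element of $\M$ is the initial value of exactly one weak solution of \eqref{nov}, and of exactly one weak solution of \eqref{dp}, defined for all $t\in\R$. The solution maps $\mathsf N_t$ and $\mathsf D_t$ preserve convergence in $\M$, and
\begin{gather*}
\T\circ\mathsf N_t=\mathsf D_t\circ\T .
\end{gather*}
There is an absolute constant $C$ such that $\|\mathsf N_tm\|\le C\|m\|$ and $\|\mathsf D_tn\|\le C\|n\|$ for all $t$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lbij} and Theorem~\ref{tweak}, it suffices to prove the assertions about \eqref{wdp}. This equation can be written as
\begin{gather}\label{nl}
v_t-vv_X=\tfrac32\Gamma_X*v^2 .
\end{gather}

\textbf{(i)}. The difference $d=v_1-v_2$ of two weak solutions satisfies
\begin{gather*}
d_t-v_1d_X=d\,v_{2,X}+\tfrac32\Gamma_X*\big((v_1+v_2)d\big).
\end{gather*}
The right-hand side is bounded by a constant times $\sup|d(t,\cdot)|$. Lemma~\ref{lchar} and Gronwall's inequality give uniqueness.

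\textbf{(ii)}. Smooth positive periodic initial momenta give global smooth solutions with $n>0$ \cite{Yin}. The value of the period $L$ plays no role in that result, since $|v_X|\le v$ and the integral of $n$ over a period is conserved. We bound $\|n(t)\|$ independently of $L$.

The DP equation is the compatibility condition \cite{DHH} of the second equation in \eqref{iso} with
\begin{gather*}
\varphi_t=z^{-1}\varphi_{XX}+v\varphi_X-v_X\varphi .
\end{gather*}
All coefficients are periodic, so for each $z\in\mathbb C\setminus\{0\}$ the Floquet multipliers are independent of $t$. Substitute $\varphi=e^{X/2}f$. Then $e^{L/2}$ is a multiplier exactly when $1/z$ is an eigenvalue of the compact operator $Wf=\kappa*(nf)$ on continuous $L$-periodic functions, where
\begin{gather*}
\kappa(X)=\tfrac12e^{X/2}\quad(X\le0),\qquad \kappa(X)=e^{-X/2}\big(1-\tfrac12e^{-X}\big)\quad(X\ge0).
\end{gather*}
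Indeed, $e^{X/2}\kappa$ has derivative $\Gamma$, and so is a fundamental solution of $\partial_X-\partial_X^3$. Hence the spectral radius $\rho$ of $W$ is conserved.

We have $\frac12e^{-|X|/2}\le\kappa\le e^{-|X|/2}$. The upper bound gives $\rho\le\|W\|\le C\|n\|$. The lower bound gives $W^j1\ge\big(n(J)/(2\sqrt e)\big)^j$ on any unit interval $J$, so that $\rho\ge\|n\|/(2\sqrt e)$. Thus $\|n(t)\|\asymp\rho\asymp\|n(0)\|$.

\textbf{(iii)}. Given $n_0\in\M$, restrict it to $[-j,j]$, extend it with period $2j+2$, mollify at scale $1/j$, and add $1/j$. The resulting smooth positive data converge to $n_0$ in $\M$ and have norms at most $\|n_0\|+1/j$. By (ii) and \eqref{nl}, the solutions $v_j$ are uniformly bounded and uniformly Lipschitz in $(t,X)$. A subsequence converges locally uniformly. Its limit is a global weak solution with initial momentum $n_0$, and obeys the stated bound. The same compactness argument, together with (i), proves continuity with respect to the data.
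\end{proof}

\section{The relationship with the SK and KK hierarchies}\label{s4}

The Liouville transformations of \cite{K17} use the variables $\int m^{2/3}\dd x$ and $\int n^{1/3}\dd X$. When $n=\T(m)$, these are the same variable $y$, by \eqref{forms}. The SK potential $Q$ and the KK potential $P$ are characterized by the operator identities \cite[Lemmas~2.3 and~3.2]{K17}
\begin{gather}\label{QP}
\partial_y^2+Q=m^{-1}\big(\partial_x^2-1\big)m^{-1/3},\qquad \partial_y^2+P=n^{-1/2}\big(\partial_X^2-\tfrac14\big)n^{-1/6}.
\end{gather}
In this section all functions are smooth and periodic. Each is considered together with its period, which is arbitrary, and up to translation. The period in $y$ is denoted by $\ell$.

\begin{Theorem}\label{tsq}
Let $m>0$ and $n=\T(m)$. Then the function
\begin{gather*}
V=-\partial_y\big(x+\tfrac13\log m\big)=-\partial_y\big(X-\tfrac13\log n\big)
\end{gather*}
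satisfies
\begin{gather}\label{miura}
Q=V_y-V^2,\qquad 2P=-V_y-\tfrac12V^2 .
\end{gather}
The maps $m\mapsto V$ and $n\mapsto V$ are bijections onto the set of functions with negative mean. Their inverses are given by
\begin{gather}\label{munu}
m^{2/3}=2\theta^2\int_y^\infty\theta^{-2}\dd y',\qquad n^{1/3}=\theta^{-1}\int_{-\infty}^y\theta\dd y',\qquad \theta=\exp\Big(-\int^y V\Big),
\end{gather}
with $\mathrm dx=m^{-2/3}\dd y$ and $\mathrm dX=n^{-1/3}\dd y$. The maps $m\mapsto Q$ and $n\mapsto P$ are bijections onto the set of potentials $U$ for which $-\partial_y^2-U$ is positive definite on $\ell$-periodic functions.
\end{Theorem}

\begin{proof}
By \eqref{tr}, $m^{1/3}e^x=n^{-1/3}e^X$. Call this function $\theta$, so that $V=-\theta_y/\theta$ and $\int_0^\ell V\dd y=-L$. By \eqref{QP}, the operator $\partial_y^2+Q$ annihilates $\theta$, and $\partial_y^2+P$ annihilates $\theta^{-1/2}=n^{1/6}e^{-X/2}$. This gives \eqref{miura}.

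In terms of $\mu=m^{2/3}$ and $\nu=n^{1/3}$, the two expressions for $V$ become the linear equations
\begin{gather*}
\mu_y+2V\mu=-2,\qquad \nu_y-V\nu=1 .
\end{gather*}
For any $V$ of negative mean, each has exactly one periodic solution. It is given by \eqref{munu} and is positive. This proves that the first two maps are bijections.

Finally, \eqref{miura} is equivalent to the factorizations
\begin{gather*}
-\partial_y^2-Q=(\partial_y+V)^*(\partial_y+V),\qquad -\partial_y^2-P=\big(\partial_y-\tfrac12V\big)^*\big(\partial_y-\tfrac12V\big).
\end{gather*}
Both operators are positive definite, since $V$ has nonzero mean. Conversely, suppose that $-\partial_y^2-U$ is positive definite. Then $0$ lies below the lowest periodic eigenvalue. By Floquet theory \cite{MW}, the equation $f_{yy}+Uf=0$ has, up to constant factors, exactly two positive Floquet solutions, one growing and one decaying. For $U=Q$, the only admissible $V$ comes from taking $\theta$ to be the growing solution. For $U=P$, it comes from taking $\theta^{-1/2}$ to be the decaying solution.
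\end{proof}

The relations \eqref{miura} are the Miura transformations of \cite{FG}. The factor $2$, which is absent in \cite[Section~4]{K17}, is needed because the potential $P$ in \eqref{QP} belongs to the normalization
\begin{gather*}
P_\tau+P_{yyyyy}+20PP_{yyy}+50P_yP_{yy}+80P^2P_y=0
\end{gather*}
of the KK equation.

Theorem~\ref{tsq} shows that $\T$ is the composition $m\mapsto Q\mapsto V\mapsto P\mapsto n$, in which every arrow is a bijection on the stated sets. The Novikov--SK and DP--KK correspondences of \cite{K17} are thus two forms of one correspondence. The intermediate arrows require smooth positive momenta, whereas their composition extends to all of $\M$.

\end{document}
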